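\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{property}{Property}
\renewcommand{\theproperty}{\Alph{property}}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\KMW}{\mathbf K^{MW}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Morphisms from projective spaces to quadrics in positive
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which projective spaces admit nonconstant morphisms to
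which smooth quadrics, over an algebraically closed field of
characteristic $p>0$.  Elementary constructions map $\P^n$ to a
quadric of dimension about $3n/2$.  We prove that dimension $n+1$
always suffices.  For $n\geq 2$ this is best possible, unless $p=2$
and $n$ is odd.  The same method shows that every projective variety
defined by boundedly many equations of bounded degree contains a finite
image of a projective space in bounded codimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{se:intro}

Let $k$ be an algebraically closed field, and let $Q^m\subset\P^{m+1}$
be the smooth quadric of dimension $m$.  For which $n$ and $m$ is there
a nonconstant morphism $\P^n\to Q^m$?  Outside of characteristic $2$,
this asks for an identity
\[
F_1^2+F_2^2+\cdots+F_{m+2}^2=0
\]
in $k[x_0,\ldots,x_n]$, where the $F_i$ are forms of the same positive
degree whose only common zero is the origin.

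Such a morphism is finite, so $m\geq n$.  In the other direction,
linear subspaces give examples with $m=2n$.  One does better by
grouping the variables in pairs and sending each pair $(x,y)$ to the
isotropic vector $(x^2,xy,y^2)$ of a ternary quadratic form.  This
gives $m=\lceil (3n-1)/2\rceil$, and outside of characteristic $2$ we
know of no better construction in the literature.  Our main result
closes the gap between these bounds in every positive characteristic.

\begin{thm}
\label{th:main}
Suppose that $k$ has characteristic $p>0$, and let $n\geq 2$.  There is
a nonconstant morphism $\P^n\to Q^m$ if and only if either $m\geq n+1$,
or else $p=2$ and $m=n$ is odd.
\end{thm}

Up to the value of the constant, the same thing happens for arbitrary
equations.

\begin{thm}
\label{th:general}
For all $r$ and $e$ there is an integer $c=c(r,e)$ with the following
property.  If $k$ has positive characteristic, $M\geq c$, and
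$X\subseteq\P^M$ is the zero locus of $r$ forms of positive degree at
most $e$, then there is a finite morphism $\P^{M-c}\to X$.
\end{thm}

Here is some background.  The study of morphisms from projective spaces
to other homogeneous varieties goes back to Tango \cite{T1,T2}, who
treated Grassmannians.  Lazarsfeld \cite{L} proved that in
characteristic $0$ a smooth variety of positive dimension which is the
image of $\P^n$ is itself $\P^n$.  This excludes $m=n\geq 2$ in our
problem.  The obstruction is not topological, since Paranjape and
Srinivas \cite{PS} found continuous maps of nonzero degree from
$\P^n(\C)$ to $Q^n(\C)$ for odd $n$.  These results leave open the range
from $m=n+1$ up to about $3n/2$.

In characteristic $2$ there is a classical inseparable map
$\P^n\to Q^n$ for odd $n$, which underlies Tango's rank two bundle on
$\P^5$ \cite{T2}.  The necessity of the condition in
Theorem~\ref{th:main} is also elementary.  So the substance of the
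theorem is the existence of morphisms $\P^n\to Q^{n+1}$ for all $n$ and
all odd $p$.  We do not settle the problem in characteristic $0$; see
Remark~\ref{re:zero}.

\medskip

Let us describe the construction.  Start with the forms
$x_1^d,\ldots,x_n^d$, the sum of whose squares is the Fermat form
$w=\sum x_i^{2d}$.  If $q$ is a power of $p$, then the sum of the
squares of $x_1^{dq},\ldots,x_n^{dq}$ is $w^q$.  We therefore obtain a
map to a small quadric as soon as some $w^q$ is a sum of a few squares.
Because $q$ may be taken as large as we please, this is a question
about the affine variety
\[
U=\P^{n-1}-\{w=0\}.
\]
It comes down to generating the $2$-torsion line bundle $\cO(d)$ on $U$
by a few sections.  Over an affine variety one can use the obstruction
theory of $\A^1$-homotopy theory, and we will see that two sections are
enough once $d$ is divisible by a high power of $2$.  This already gives
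$m=n+O(1)$.  To reach $m=n+1$ we introduce one more variable, by an
explicit computation with a pair of quartics.

Several of the ingredients have precedents.  Frobenius powers of
polynomial identities were used by Mohan Kumar, Peterson, and Rao
\cite{KPR} to build vector bundles of small rank.  The complement of a
quadric was used as a substitute for real projective space, in problems
on sums of squares, by Shapiro and Szyjewski \cite{SS} and, with
motivic methods, by Dugger and Isaksen \cite{DI}.  Our $U$ is the
corresponding substitute for a lens space.  In topology, the fact that
lens spaces admit equivariant maps to spheres of much smaller dimension
is known from the work of Stolz \cite{St} and Meyer \cite{Me}.  Finally,
the induction that proves Theorem~\ref{th:general} is Brauer's method of
diagonalization \cite{B}.

\subsection{Organization}
In Section~\ref{se:basic} we state a theorem about unimodular rows and
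use it to construct the morphisms $\P^n\to Q^{n+1}$.
Section~\ref{se:review} lists the facts from $\A^1$-homotopy theory on
which that theorem depends, and Section~\ref{se:comp} proves it.
Theorem~\ref{th:general} is proved in Section~\ref{se:higher}.  An
appendix treats the case $m=n$.

\section{The basic construction}
\label{se:basic}

All rings in this paper are commutative.  We will work with rings
graded by a finite cyclic group.  To avoid confusion we speak of
\emph{weights} for such gradings, and keep the word \emph{degree} for
polynomials.

\begin{defn}
Let $R=\bigoplus_j R_j$ be a $\Z/D$-graded ring.  A row
$(a_1,\ldots,a_N)$ of elements of $R$ is \textbf{unimodular} if its
entries generate the unit ideal.  It \textbf{has weight} $j$ if all its
entries lie in $R_j$.
\end{defn}

Two simple facts will be used without comment.  A unimodular row stays
unimodular when its entries are raised to powers.  And if the $a_i$ are
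homogeneous and generate the unit ideal, then $\sum a_ib_i=1$ for
homogeneous elements $b_i$ of the opposite weights.

The next theorem holds in every characteristic.  Its proof is given in
Section~\ref{se:comp}.

\begin{thm}
\label{th:rows}
For all positive integers $N$ and $e$ there is a positive integer
$t=t(N,e)$ with the following property.  If a $\Z/et$-graded
$k$-algebra has a unimodular row of length $N$ and weight $1$, then it
has a unimodular row of length $2$ and weight $t$.
\end{thm}

In geometric terms, if a line bundle $H$ on an affine $k$-scheme is
generated by $N$ sections and $H^{\otimes et}$ is trivial, then
$H^{\otimes t}$ is generated by two sections.  We will apply the
theorem to the following rings.

\begin{lemma}
\label{le:lift}
Let $w\in k[x_1,\ldots,x_N]$ be a nonzero form of degree $D>0$.  Grade
$R=k[x_1,\ldots,x_N]/(w-1)$ by $\Z/D$, with each $x_i$ of weight $1$.
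\begin{enumerate}[(a)]
\item The row $(x_1,\ldots,x_N)$ is unimodular.
\item Each element of $R_j$ is the image of a form of degree $i$, for
all sufficiently large integers $i\equiv j \pmod D$.
\item A form whose image in $R$ is zero is itself zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $w$ lies in the ideal $(x_1,\ldots,x_N)$.  For
(b), represent the element by a sum of monomials of degrees congruent
to $j$, and multiply each by a suitable power of $w$.  For (c), a
nonzero multiple of $w-1$ has its highest and lowest terms in different
degrees.
\end{proof}

The other ingredient is an identity with one extra variable.

\begin{prop}
\label{pr:identity}
Let $R$ be a $\Z/32$-graded ring having a unimodular row of length $2$
and weight $1$.  Grade $R[v]$ by giving $v$ weight $2$.  Then there are
elements $g,h,z\in R[v]$ of weight $16$ such that
\[ gh=z^2+1, \]
where $g$ is monic of degree $8$ in $v$, and $h$ and $z$ have degree at
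most $7$ in $v$.
\end{prop}

We first show how the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{th:main}]
A nonconstant morphism from $\P^n$ is finite, so none exists when
$m<n$.  The case $m=n$ is Proposition~\ref{pr:equal}.  Since $Q^m$ is a
hyperplane section of $Q^{m+1}$, it remains to treat $m=n+1$.  If $p=2$
we use Proposition~\ref{pr:equal} again, taking
$\P^n\to Q^n\subset Q^{n+1}$ for odd $n$ and
$\P^n\subset\P^{n+1}\to Q^{n+1}$ for even $n$.

Now let $p$ be odd.  Put $t=t(n,32)$, and let
\[
w=x_1^{32t}+\cdots+x_n^{32t},\qquad R=k[x_1,\ldots,x_n]/(w-1).
\]
This ring is graded by $\Z/32t$.  By Lemma~\ref{le:lift}(a) and
Theorem~\ref{th:rows}, it has a unimodular row of length $2$ and weight
$t$.  So Proposition~\ref{pr:identity} applies to the $\Z/32$-graded
subring $\bigoplus_j R_{jt}$.  We obtain
\[
g=v^8+\sum_{j=0}^7 g_jv^j,\qquad h=\sum_{j=0}^7h_jv^j,\qquad
z=\sum_{j=0}^7z_jv^j
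\]
with $gh=z^2+1$, where $g_j$, $h_j$, and $z_j$ lie in $R_{(16-2j)t}$.

Let $q$ be a large power of $p$ with $q\equiv 1\pmod{32}$.  For
$0\leq j\leq 7$, the integer $(16-2j)tq$ is at least $2tq$ and is
congruent to $(16-2j)t$ modulo $32t$.  By Lemma~\ref{le:lift}(b), we can
lift $g_j$, $h_j$, and $z_j$ to forms of degree $(16-2j)tq$ in
$x_1,\ldots,x_n$.  This lifts $g$, $h$, and $z$ to polynomials
$G=v^8+\cdots$, $H$, and $Z$ in $k[x_1,\ldots,x_n,v]$.  The coefficient
of $v^j$ in $GH-Z^2-w^q$ is a form of degree $(32-2j)tq$ whose image in
$R$ is zero.  Hence $GH=Z^2+w^q$ by Lemma~\ref{le:lift}(c).

Substitute $v=x_0^{2tq}$ and write $d=16tq$.  Then $G$, $H$, and $Z$
become forms of degree $d$ in $x_0,\ldots,x_n$.  Because $q$ is a power
of the characteristic, our identity now reads
\[
GH=Z^2+(x_1^d)^2+\cdots+(x_n^d)^2.
\]
When $x_1=\cdots=x_n=0$ we have $G=x_0^d$.  Thus the $n+3$ forms
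$G,H,Z,x_1^d,\ldots,x_n^d$ vanish simultaneously only at the origin.
They define a nonconstant morphism from $\P^n$ to a smooth quadric in
$\P^{n+2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:identity}]
Let $(a,b)$ be the given row.  Choose $c$ of weight $-3$ and $d$ of
weight $-5$ with $a^3c-b^5d=1$, and set
\[
\ell_1=a^3v+b^5,\qquad \ell_2=dv+c.
\]
These have weights $5$ and $-3$.  The row $(\ell_1,\ell_2)$ is
unimodular in $R[v]$, since $a^3\ell_2-d\ell_1=1$.  The row $(a^3,d)$ is
unimodular in $R$.

If $(u_1,u_2)$ is unimodular in any ring, then so is
$(u_1^4+u_2^4,\,u_1^3u_2)$, because a prime ideal containing the last
two elements contains $u_1$ and $u_2$.  So the quartics
\[
G_1=\ell_1^4+\ell_2^4,\qquad G_2=\ell_1^3\ell_2
\]
form a unimodular row in $R[v]$, and their coefficients of $v^4$,
\[
\alpha=a^{12}+d^4,\qquad \beta=a^9d,
\]
form a unimodular row in $R$.  As $20\equiv-12\pmod{32}$, all four
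elements are homogeneous.  The weights of $G_1$, $G_2$, $\alpha$,
$\beta$ are $20$, $12$, $12$, $4$, respectively.

Choose $\alpha'$ and $\beta'$, of weights $-12$ and $-4$, with
$\alpha'\alpha+\beta'\beta=1$.  Put
\[
P_1=\alpha'G_1+\beta'G_2,\qquad P_2=\alpha G_2-\beta G_1.
\]
Then $P_1$ is monic of degree $4$ and has weight $8$, while $P_2$ has
degree at most $3$ and has weight $24\equiv -8$.  The row $(P_1,P_2)$ is
unimodular, being obtained from $(G_1,G_2)$ by a matrix of determinant
$1$.  So we can write
\[ P_1C_1+P_2C_2=1, \]
with $C_1$ of weight $-8$ and $C_2$ of weight $8$.  Division by the
monic homogeneous polynomial $P_1$ preserves homogeneity, so we may
assume that $C_2$ has degree at most $3$.  Then $P_1C_1=1-P_2C_2$ has
degree at most $6$, and $C_1$ has degree at most $2$.

Finally, let
\[
g=P_1^2+P_2^2,\qquad h=C_1^2+C_2^2,\qquad z=P_1C_2-P_2C_1.
\]
Every term here has weight $\pm16\equiv 16$.  The polynomial $g$ is
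monic of degree $8$, and $h$ and $z$ have degrees at most $6$ and $7$.
The two-square identity gives $gh=z^2+(P_1C_1+P_2C_2)^2=z^2+1$.
\end{proof}

\begin{remark}
It is essential to use a Fermat form of high degree.  On the complement
of a smooth quadric in $\P^{n-1}$, with $p\neq 2$, the $j$th power of
the hyperplane class is nonzero in the Chow ring for all $j\leq (n-1)/2$
\cite{SS,DI}.  So on that variety $\cO(1)$ cannot be generated by fewer
than $n/2$ sections.
\end{remark}

\begin{remark}
\label{re:zero}
The identity $GH=Z^2+w^q$ can be obtained in characteristic $0$ as well,
for all large $q\equiv 1\pmod{32}$.  The only step that fails there is
the equation $w^q=\sum x_i^{32tq}$.  We do not know whether $\P^n$ maps
nontrivially to $Q^{n+1}$ over $\C$ for any $n\geq 4$.
\end{remark}

\section{Review of $\A^1$-obstruction theory}
\label{se:review}

In this section and the next, the algebraically closed field $k$ may
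have any characteristic.  Schemes are separated and of finite type over
$k$, and cohomology is taken in the Nisnevich topology.  Our main
reference is Morel's book \cite{M}.

\subsection{Coefficients}
A sheaf $\mathbf M$ of abelian groups on smooth $k$-schemes is
\emph{strictly $\A^1$-invariant} if
$H^*(X;\mathbf M)\to H^*(X\times\A^1;\mathbf M)$ is always an
isomorphism.  The same then holds for the pullback along any Zariski
locally trivial bundle of affine spaces.  The Milnor--Witt sheaves
$\KMW_j$ are examples.

\begin{property}
\label{pp:MW}
For a field $F$, the graded ring $K^{MW}_*(F)$ contains an element
$\eta$ of degree $-1$, and the quotient by $\eta$ is the Milnor ring
$K^M_*(F)$.  The ring $K_0^{MW}(F)$ is the Grothendieck--Witt ring of
symmetric bilinear forms, and $\eta\,(1+\langle-1\rangle)=0$
\cite[Ch.~3]{M}.
\end{property}

In particular $K_0^{MW}(k)=K_0^M(k)=\Z$.  If $F$ contains $k$ then
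$\langle -1\rangle=1$, and so the kernel of $K^{MW}_*(F)\to K^M_*(F)$ is
killed by $2$.

\begin{property}
\label{pp:RS}
If $X$ is smooth and $\mathbf M$ is strictly $\A^1$-invariant, then
$H^*(X;\mathbf M)$ is computed by the Rost--Schmid complex.  Its $i$th
term is a direct sum over the points $x\in X$ of codimension $i$, and
restriction to an open subset is the projection onto the corresponding
summands.  For $\mathbf M=\KMW_2$ the summand at $x$ is isomorphic to
$K^{MW}_{2-i}(k(x))$.  Reduction modulo $\eta$ maps this complex onto
the Gersten complex for Milnor $K_2$, whose second cohomology group is
$\CH^2(X)$ \cite[Ch.~5]{M}.
\end{property}

\subsection{Bundles of rank two}

\begin{property}
\label{pp:rep}
If $X$ is smooth and affine, then isomorphism classes of rank two vector
bundles on $X$ correspond bijectively to maps $X\to BGL_2$ in the
$\A^1$-homotopy category \cite{AHW}.
\end{property}

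\begin{property}
\label{pp:euler}
The space $BSL_2$ is $\A^1$-simply connected.  Its sheaves
$\pi_i^{\A^1}(BSL_2)$ are strictly $\A^1$-invariant for $i\geq2$, and
$\pi_2^{\A^1}(BSL_2)=\KMW_2$ \cite[Ch.~6--8]{M}.  So the first stage of
the Postnikov tower assigns to every $SL_2$-bundle $E$ on a smooth
scheme $X$ a natural class
\[ \epsilon(E)\in H^2(X;\KMW_2), \]
its \emph{Euler class}.  The image of $\epsilon(E)$ in $\CH^2(X)$ is
$\pm c_2(E)$.
\end{property}

All we will use from the last sentence is that the image is an integer
multiple of $c_2(E)$.  This already follows from
$\CH^2(BSL_2)=\Z\cdot c_2$.

\begin{property}
\label{pp:tower}
Let $E$ be an $SL_2$-bundle on a smooth scheme $X$.  If $\epsilon(E)=0$
and $H^i(X;\pi_i^{\A^1}(BSL_2))=0$ for all $i\geq 3$, then the
classifying map $X\to BSL_2$ is null in the $\A^1$-homotopy category.
This is the usual induction up the Postnikov tower; see
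\cite[App.~B]{M} or \cite[Sec.~6]{AF}.
\end{property}

\section{Computations}
\label{se:comp}

The main work in proving Theorem~\ref{th:rows} is the case $N=3$.  For
$D\geq 1$, let $Y_D$ be the complement of the zero section in the total
space of the line bundle $\cO(D)$ on $\P^2$.  This smooth threefold is
an algebraic model for the five-dimensional lens space with fundamental
group $\Z/D$.

\begin{lemma}
\label{le:lens}\mbox{}
\begin{enumerate}[(a)]
\item $H^i(Y_D;\mathbf M)=0$ for all $i\geq 3$ and all strictly
$\A^1$-invariant $\mathbf M$.
\item The map $H^2(\P^2;\KMW_2)\to\CH^2(\P^2)=\Z$ is an isomorphism.
\item The group $H^2(Y_D;\KMW_2)$ is killed by $2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only $i=3$ needs an argument.  Let $L$ be the total space of
$\cO(D)$.  The Rost--Schmid complexes of $L$ and $Y_D$ end in degree
$3$, and the first maps onto the second.  So $H^3(Y_D;\mathbf M)$ is a
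quotient of $H^3(L;\mathbf M)=H^3(\P^2;\mathbf M)=0$.

(b) Each of the two groups is the cokernel of the differential from
degree $1$ to degree $2$, in one of the complexes of
Property~\ref{pp:RS}.  The map between these complexes is surjective in
degree $1$.  It is bijective in degree $2$, because every closed point
has residue field $k$ and $K_0^{MW}(k)=\Z$.  Hence the cokernels agree.

(c) On $Y_D$, the map between the two complexes of Property~\ref{pp:RS}
is surjective, and its kernel is killed by $2$.  So the kernel of
$H^2(Y_D;\KMW_2)\to\CH^2(Y_D)$ is killed by $2$.  The localization
sequence for $Y_D\subset L$ gives
\[
\CH^2(Y_D)=\CH^2(\P^2)\big/\,c_1(\cO(D))\cdot\CH^1(\P^2)=\Z/D. \qedhere
\]
\end{proof}

\begin{prop}
\label{pr:three}
Let $e\geq 1$, and grade the ring
\[
T=k[x_1,x_2,x_3,y_1,y_2,y_3]/(x_1y_1+x_2y_2+x_3y_3-1)
\]
by $\Z/2e^2$, with the $x_i$ of weight $1$ and the $y_i$ of weight
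$-1$.  Then $T$ has a unimodular row of length $2$ and weight $2e$.
\end{prop}

\begin{proof}
Write $D=2e^2$ and $t=2e$, so that $t^2=2D$.  The same assignment of
weights also defines a $\Z$-grading $T=\bigoplus_j T^{(j)}$.  The affine
scheme $J=\Spec T^{(0)}$ maps to $\P^2$ by $[x_1,x_2,x_3]$.  This map is
a Zariski locally trivial bundle with fiber $\A^2$, and
$T^{(j)}=\Gamma(J,\cO(j))$.  It follows that
\[
X=J\times_{\P^2}Y_D\cong\Spec\bigoplus_{j\in\Z}T^{(jD)}.
\]
So $X$ is smooth and affine, and $\Gamma(X,\cO(i))$ is the part of $T$
of weight $i$ modulo $D$.  The projection $X\to Y_D$ is a bundle with
fiber $\A^2$, so parts (a) and (c) of Lemma~\ref{le:lens} hold for $X$
as well.

Consider the $SL_2$-bundle $E=\cO(t)\oplus\cO(-t)$ on $\P^2$.  Its
second Chern class is $-t^2$.  By Property~\ref{pp:euler} and
Lemma~\ref{le:lens}(b), the class $\epsilon(E)$ is divisible by
$t^2=2D$.  Its pullback to $X$ therefore vanishes, by
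Lemma~\ref{le:lens}(c).  Now Lemma~\ref{le:lens}(a) and
Property~\ref{pp:tower} show that the classifying map of $E$ is null on
$X$.  By Property~\ref{pp:rep}, the pullback of $E$ to $X$ is trivial.

Thus $\cO(t)$ is a direct summand of $\cO_X^2$.  This means that there
are $a,b\in\Gamma(X,\cO(t))$ and $a',b'\in\Gamma(X,\cO(-t))$ with
$aa'+bb'=1$, as required.
\end{proof}

Longer rows can now be shortened one entry at a time.

\begin{proof}[Proof of Theorem~\ref{th:rows}]
For $N\leq 2$ take $t=1$.  For $N\geq 3$, define inductively
\[
t'=t(N-1,e),\qquad e'=et',\qquad t''=2e',\qquad t=t't''.
\]
Then $et=e't''=2(e')^2$.  Apply Proposition~\ref{pr:three} with $e'$ in
place of $e$.  It gives polynomials $a(x,y)$ and $b(x,y)$ in six
variables, all of whose monomials have weight $t''$ modulo $et$, which
generate the unit ideal together with $x_1y_1+x_2y_2+x_3y_3-1$.  Let
$K$ be at least as large as their degrees in the $y$ variables.

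Let $R$ be a $\Z/et$-graded $k$-algebra with
$\xi_1\zeta_1+\cdots+\xi_N\zeta_N=1$, where $\xi_i\in R_1$ and
$\zeta_i\in R_{-1}$.  Write $\xi=(\xi_1,\xi_2,\xi_3)$,
$\zeta=(\zeta_1,\zeta_2,\zeta_3)$, and
$s=\xi_1\zeta_1+\xi_2\zeta_2+\xi_3\zeta_3\in R_0$.  The expressions
\[
\tilde a=s^Ka(\xi,\zeta/s),\qquad \tilde b=s^Kb(\xi,\zeta/s)
\]
are polynomials in $\xi$, $\zeta$, and $s$, so they define elements of
$R_{t''}$.  We claim that the row
\[
(\tilde a,\ \tilde b,\ \xi_4^{t''},\ \ldots,\ \xi_N^{t''})
\]
is unimodular.  Modulo a prime ideal containing all its entries, we
would have $\xi_4=\cdots=\xi_N=0$, hence $s=1$, and hence
$a(\xi,\zeta)=b(\xi,\zeta)=0$.  This contradicts the choice of $a$ and
$b$.

Let $R'$ be the $\Z/et'$-graded subring with $R'_j=R_{jt''}$.  The row
just constructed is a unimodular row of length $N-1$ and weight $1$ in
$R'$.  By induction there is a unimodular row of length $2$ in
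$R'_{t'}=R_t$.
\end{proof}

\begin{remark}
The proof gives $t(N,e)=(2e)^{2^{N-2}-1}$ for $N\geq 2$.  The morphisms
of Section~\ref{se:basic} therefore have very large degree, which we
have not tried to reduce.
\end{remark}

\section{Equations of higher degree}
\label{se:higher}

Throughout this section $k$ has characteristic $p>0$.  We write $x^t$
for $(x_1^t,\ldots,x_N^t)$.  The next lemma says that after such a
substitution any form becomes a sum of a bounded number of powers.

\begin{lemma}
\label{le:powers}
Let $w\in k[x_1,\ldots,x_N]$ be a form of degree $de$, where
$d,e\geq1$.  Then there exist $\tau\geq 1$ and forms
$u_1,\ldots,u_{2e+2}$ of degree $d\tau$ (possibly zero) such that
\[ w(x^\tau)=u_1^e+\cdots+u_{2e+2}^e. \]
\end{lemma}

\begin{proof}
We may assume $w\neq 0$.  Suppose first that $p\nmid e$.  Let
$t=t(N,de)$, let $W=w(x^t)$, and let $R=k[x_1,\ldots,x_N]/(W-1)$, graded
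by $\Z/det$.  Taking $d$th powers of the row provided by
Theorem~\ref{th:rows}, we get a unimodular row $(a,b)$ of weight $dt$.
Hence
\[ 1=a^{e-1}a'+b^{e-1}b' \]
for some $a'$ and $b'$ of weight $-(e-1)dt\equiv dt$.

Because $e\neq 0$ in $k$, interpolation in $\lambda$ expresses the
monomial $X^{e-1}Y$ as a linear combination of $e+1$ of the forms
$(X+\lambda Y)^e$.  The coefficients are $e$th powers in $k$.  So $1$ is
a sum of $2e+2$ $e$th powers of elements of $R_{dt}$.  Let $q$ be a
large power of $p$ with $q\equiv 1\pmod e$.  By Lemma~\ref{le:lift},
these elements lift to forms $u_i$ of degree $dtq$ with
$\sum u_i^e=W^q$.  Now apply the automorphism $c\mapsto c^{1/q}$ of $k$
to all coefficients.  It carries $W^q$ to $W(x^q)=w(x^{tq})$, which
proves the lemma with $\tau=tq$.

In general write $e=p^je_0$ with $p\nmid e_0$.  Then
$w(x^{p^j})=w_1(x)^{p^j}$ for a form $w_1$ of degree $(dp^j)e_0$.  Apply
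the first case to $w_1$ and $e_0$, and raise the resulting identity to
the power $p^j$.
\end{proof}

Let $\cG$ be a finite list of forms of positive degree on a vector space
$V$.  By a \emph{solution of $\cG$ of dimension $N$} we mean a map
$\psi\colon k^N\to V$, given by forms of a common positive degree, such
that $\psi^{-1}(0)=\{0\}$ and $G\circ\psi=0$ for all $G\in\cG$.  We
allow $N=0$.  For $N>0$, a solution defines a finite morphism from
$\P^{N-1}$ to the zero locus of $\cG$.

\begin{proof}[Proof of Theorem~\ref{th:general}]
Define the \emph{type} of a list of forms of degree at most $e$ to be
$(r_e,\ldots,r_1)$, where $r_i$ is the number of forms of degree $i$.
The lexicographic order on types is a well-ordering.  We prove by
induction on the type that $\cG$ has a solution of dimension at least
$\dim V-c$, where $c$ depends only on the type.  This implies the
theorem.  For the empty list we take $\psi$ to be the identity.

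Choose $G\in\cG$ of maximal degree $\delta$, let $\cG'$ be the rest of
the list, and put $s=2\delta+2$.  Given vectors
$\lambda_1,\ldots,\lambda_j\in V$ with $0\leq j\leq s$, expand each
$H\in\cG$ as
\begin{equation}
\label{eq:expand}
H\Bigl(x+\sum_i u_i\lambda_i\Bigr)
 =H(x)+H\Bigl(\sum_i u_i\lambda_i\Bigr)
  +\sum_{0<|\alpha|<\deg H}u^\alpha H_\alpha(x).
\end{equation}
Let $\cG_j$ consist of $\cG'$ together with all the forms $H_\alpha$.
The latter have positive degree less than $\delta$, and their number is
bounded in terms of the type of $\cG$.  So the type of $\cG_j$ is one of
finitely many types smaller than that of $\cG$.

Choose the vectors successively, for as long as possible, so that
$\lambda_{j+1}$ is a common zero of $\cG_j$ with $G(\lambda_{j+1})=-1$.
If the process stops at some $j<s$, then $G$ vanishes at every common
zero of $\cG_j$.  Every solution of $\cG_j$ is then a solution of $\cG$,
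and we are done by induction.

Otherwise we obtain $\lambda_1,\ldots,\lambda_s$.  Repeated use of
\eqref{eq:expand} shows that $H(\sum u_i\lambda_i)=\sum
u_i^{\deg H}H(\lambda_i)$ for all $H\in\cG$.  Consequently, if $x$ is a
common zero of $\cG_s$, then
\[
G\Bigl(x+\sum_i u_i\lambda_i\Bigr)=G(x)-\sum_i u_i^\delta,
\qquad
H\Bigl(x+\sum_i u_i\lambda_i\Bigr)=0\quad\text{for } H\in\cG'.
\]
Let $V'\subseteq V$ be a complement to the span of the $\lambda_i$.  By
induction, the restriction of $\cG_s$ to $V'$ has a solution
$\psi\colon k^N\to V'$ for which $\dim V-N$ is bounded in terms of the
type of $\cG$.  We may assume $N>0$.  Let $d$ be the degree of $\psi$.
Lemma~\ref{le:powers}, applied to $G\circ\psi$, gives an integer $\tau$
and forms $u_1,\ldots,u_s$ of degree $d\tau$ with
$G(\psi(x^\tau))=\sum u_i(x)^\delta$.  Then every form in $\cG$ vanishes
on
\[
\varphi(x)=\psi(x^\tau)+\sum_i u_i(x)\lambda_i.
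\]
The component of $\varphi(x)$ in $V'$ is $\psi(x^\tau)$, so
$\varphi^{-1}(0)=\{0\}$.  Thus $\varphi$ is a solution of $\cG$ of
dimension $N$.
\end{proof}

\appendix

\section{Surjections onto quadrics}

For completeness we treat the case $m=n$, including inseparable maps.
The argument for odd $p$ adapts Lazarsfeld's use in \cite{L} of the
ampleness of the tangent bundle of $\P^n$.

\begin{prop}
\label{pr:equal}
Suppose that $k$ has characteristic $p>0$, and let $n\geq 2$.  There is
a nonconstant morphism $f\colon\P^n\to Q^n$ if and only if $p=2$ and $n$
is odd.
\end{prop}

\begin{proof}
If $p=2$ and $n=2j-1$, use coordinates $x_1,y_1,\ldots,x_j,y_j$ on
$\P^n$.  The forms $a_i=x_i^2$, $b_i=y_i^2$, and $c=\sum x_iy_i$ define
a morphism to the smooth quadric $\sum a_ib_i=c^2$.

Any $f$ as in the statement is finite and surjective.  If $n$ is even,
then $Q^n$ contains two disjoint linear subspaces of dimension $n/2$.
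Their preimages would be disjoint closed subsets of $\P^n$ of dimension
$n/2$, which is impossible.

Finally let $p$ be odd.  Suppose that $f$ exists, and choose it of
minimal degree.  Write it as $[F_1,\ldots,F_{n+2}]$, where
$\sum F_i^2=0$.  We claim that $df=0$.

Fix $x\in\P^n$, and regard $y=f(x)$ as an isotropic line in $k^{n+2}$.
Let $\Pi$ be an isotropic plane containing $y$, and let
$\ell\subset Q^n$ be the corresponding line.  The tangent bundle of
$Q^n$ is $\Hom(\cO(-1),\cO(-1)^\perp/\cO(-1))$.  Pairing with
$\Pi/\cO_\ell(-1)\cong\cO_\ell(1)$ therefore defines a map
$T_{Q^n}|_\ell\to\cO_\ell$.  Since $f^{-1}(\ell)$ is locally cut out by
$n-1$ equations, it contains an integral projective curve $C$ through
$x$.  The composite
\[
\cO_C(1)^{n+1}\longrightarrow T_{\P^n}|_C
 \stackrel{df}{\longrightarrow} f^*T_{Q^n}|_C\longrightarrow\cO_C
\]
is zero, because $\cO_C(-1)$ has no nonzero sections.  The first arrow,
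which comes from the Euler sequence, is surjective.  So the image of
$df_x$ in $y^\perp/y$ is orthogonal to $\Pi/y$.  The space $y^\perp/y$
is nondegenerate of dimension $n\geq 2$, and is therefore spanned by its
isotropic lines.  Letting $\Pi$ vary, we get $df_x=0$.

It follows that all ratios $F_i/F_j$ with $F_j\neq0$ are $p$th powers in
the function field of $\P^n$.  The $F_i$ have no common factor, so
$F_i=G_i^p$ for some forms $G_i$.  These have no common zero in $\P^n$
and satisfy $\sum G_i^2=0$.  This contradicts the minimality of the
degree.
\end{proof}

\end{document}
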